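\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\bN}{\mathbf{N}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Property}[Theorem]{Property}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\title{Bhargava factorials: tree model, realization and rigidity
\footnotetext{2020 {\it Mathematics Subject Classification:} Primary 11B65; Secondary 13F20, 11N25, 68Q17, 03E15.\\
Key words and phrases: generalized factorial, $p$-ordering, tree model, local-global principle, largest prime factor.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

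\begin{abstract}
\noindent Let $k!_S$ be the Bhargava factorials of a set $S\subset\bZ$. We study which sequences arise in this way, and whether they can determine $S$. We show that recognizing their initial segments is NP-complete. For infinite sequences we prove a local-global principle under a mild hypothesis, and show that it fails without that hypothesis. Then we construct an infinite set which is determined by its factorials up to translation and reflection. Finally, assuming Dickson's conjecture, we show that the set of all factorial sequences is not Borel.
\end{abstract}

\section{Introduction}

Bhargava \cite{B97,B00} attached to every set $S\subset\bZ$ a sequence of {\em factorials} $k!_S$, equal to $k!$ when $S=\bZ$. He proved that $k!$ divides $k!_S$ and that $k!_S\,l!_S$ divides $(k+l)!_S$. Mingarelli \cite{M} studied abstract sequences with these properties. The exponent of a prime $p$ in $k!_S$ is given by a known recursion \cite{J,Am} and can be computed quickly \cite{GCM}.

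Less is known about the inverse problems: which sequences are factorial sequences, and how much does the sequence say about the set? Amini \cite[Section 3]{Am} discusses both questions for a single tree, that is, for one prime. He realizes the ``sufficiently biased'' sequences and deduces that different trees may have the same factorials. Evrard and Fares \cite{EF} showed that the regular $p$-adic sets of Amice are recognized by their factorials. Here we treat both questions for subsets of $\bZ$, where all primes must be handled together.

\medskip

For initial segments the realization problem has a complete answer. It reduces to a combinatorial condition at each prime (Lemma~\ref{L:initial}), and it is NP-complete (Theorem~\ref{T:NP}).

For an infinite sequence $(a_k)$, call a prime {\em exceptional} if it divides no $a_k$ exactly once. Theorem~\ref{T:LG} states that the local conditions are necessary and sufficient whenever the exceptional primes have a convergent sum of reciprocals. In general they are not sufficient: the sequence $(k!)^2$ satisfies all of them and is not a factorial sequence.

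\medskip

The main result is Theorem~\ref{T:rigid}. It gives an infinite set $S\subset\bZ$ such that the only sets with the same factorials are $\pm S+c$. By contrast, each sequence covered by Theorem~\ref{T:LG} comes from uncountably many sets.

Our tool is the {\em tree model} of a set at a prime. The factorials restrict the heights at which this tree can branch, and so they restrict the prime factorizations of the differences of the set. Proposition~\ref{P:affine} shows that such restrictions can fix a set up to an affine map. To apply it we need differences with very large prime factors, and we find them with a correlation estimate of Tao and Ter\"av\"ainen \cite{TT}.

\medskip

We do not obtain a criterion for all infinite sequences. In Section~\ref{S:Borel} we show that no Borel criterion exists if Dickson's conjecture holds. This is the only conditional result of the article.

\section{Factorials of a set}

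In this section we recall the definitions. Let $\bN=\{0,1,\dots\}$ and let $v_p$ be the valuation of the ring $\bZ_p$ of $p$-adic integers. We call $v_p(x-y)$ the {\em contact} between distinct elements $x$ and $y$. An {\em isometry} is a map which preserves contacts.

A {\em $p$-ordering} of a nonempty set $X\subset\bZ_p$ is a sequence $\xi_0,\xi_1,\dots$ in $X$ in which every $\xi_k$ is chosen to minimize
$$
w_X(k)=\sum_{j<k}v_p(\xi_k-\xi_j),\qquad 0\le k<\#X .
$$

\begin{Theorem}[Bhargava \cite{B97}]
The numbers $w_X(k)$ do not depend on the $p$-ordering.
\end{Theorem}

We call $w_X$ the {\em $p$-sequence} of $X$. For $S\subset\bZ$ and $k<\#S$, the positive integer $k!_S$ is defined by requiring that $v_p(k!_S)$ be the $k$-th term of the $p$-sequence of $S$, for every $p$. In particular $1!_S$ is the greatest common divisor of the differences of $S$. A {\em factorial sequence} is a sequence $(k!_S)_{k\ge0}$ with $S$ infinite.

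The {\em merge} of several nondecreasing sequences is the nondecreasing list of all their terms, with repetitions. The following facts are standard consequences of the definition (see \cite{J,Am}).

\begin{Property}\label{P:basic}\
\begin{itemize}
\item[(i)] The sequence $w_X$ is nondecreasing. It does not change when $X$ is replaced by an isometric set or by its closure.
\item[(ii)] The first $n$ elements of a $p$-ordering form a set whose $p$-sequence is $w_X(0),\dots,w_X(n-1)$.
\item[(iii)] $w_{c+p^hX}(k)=hk+w_X(k)$.
\item[(iv)] If $X_1,\dots,X_m$ are the nonempty intersections of $X$ with the classes modulo $p$, then $w_X$ is the merge of the $w_{X_i}$. It has exactly $m$ zero terms.
\end{itemize}
\end{Property}

\section{The tree model}

The {\em tree model} of $X\subset\bZ_p$ has, as its vertices of height $h$, the classes modulo $p^h$ which meet $X$. They are ordered by inclusion. Let $N_X(h)$ be their number. The contacts of $X$ are the heights at which the tree branches.

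\begin{Lemma}\label{L:count}
Let $X$ be infinite, $e\ge1$ and $N=N_X(e)$. Then $w_X(k)\le k(e-1)$ for $k<N$, and $w_X(N)\ge e$.
\end{Lemma}

\begin{proof}
If $k<N$, then some element of $X$ is incongruent modulo $p^e$ to each of $\xi_0,\dots,\xi_{k-1}$. On the other hand, two of $\xi_0,\dots,\xi_N$ are congruent modulo $p^e$, and $w_X$ is nondecreasing.
\end{proof}

\begin{Definition}
The finite {\em $p$-admissible} sequences are generated by two rules.
\begin{itemize}
\item[(i)] The one-term sequence $(0)$ is $p$-admissible.
\item[(ii)] If $u_1,\dots,u_m$ are $p$-admissible and $1\le m\le p$, then so is the merge of the $m$ sequences $(u_i(k)+k)_{k\ge0}$.
\end{itemize}
An infinite sequence is $p$-admissible if all its initial segments are.
\end{Definition}

\begin{Lemma}\label{L:adm}
A sequence is $p$-admissible if and only if it is the $p$-sequence of a subset of $\bZ_p$. This subset can be taken countable.
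\end{Lemma}

\begin{proof}
For finite sequences this follows from Property~\ref{P:basic}(iii) and (iv), by induction on the largest contact in one direction and on the number of uses of the rules in the other. Property~\ref{P:basic}(ii) then shows that infinite $p$-sequences are admissible.

Let $w$ be infinite and admissible. For every $n$ take a $p$-ordered set $\xi_{n,0},\dots,\xi_{n,n}$ realizing $w(0),\dots,w(n)$. Along a subsequence of the $n$, each $\xi_{n,k}$ tends to a limit $\xi_k$. For $j<k$ the contact between $\xi_{n,j}$ and $\xi_{n,k}$ is at most $w(k)$, so it is eventually equal to $v_p(\xi_j-\xi_k)$. Hence $(\xi_k)$ is a $p$-ordering of the set of its terms, and it realizes $w$.
\end{proof}

\begin{Example}
{\rm The sets $\{0,1,2,4\}$ and $\{0,1,2,9\}$ have different tree models at $2$. Both have the $2$-sequence $(0,0,1,3)$.}
\end{Example}

This ambiguity disappears for symmetric trees. Let $D=\{0=d_0<d_1<\cdots\}$ be an infinite subset of $\bN$. We call a nonempty set $X$ {\em $D$-regular} if in its tree model every vertex of height in $D$ has $p$ successors and every other vertex has one. Put
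$$
w_{p,D}(k)=\sum_{i\ge1}(d_i-d_{i-1})\lfloor k/p^i\rfloor .
$$
The next lemma is a case of the theorem of Evrard and Fares \cite{EF}. We include a short proof.

\begin{Lemma}\label{L:regular}
A set $X$ is $D$-regular if and only if $w_X=w_{p,D}$.
\end{Lemma}

\begin{proof}
Let $D'=\{d_i-d_1:i\ge1\}$ and $u(j)=d_1j+w_{p,D'}(j)$. Then $u$ is strictly increasing and $w_{p,D}(k)=u(\lfloor k/p\rfloor)$. The set $X$ is $D$-regular exactly when
\begin{equation}\label{E:split}
X=\bigcup_{i=1}^p(c_i+p^{d_1}Y_i),
\end{equation}
where the $c_i$ are distinct modulo $p$ and the $Y_i$ are $D'$-regular. In that case Property~\ref{P:basic} gives $w_X(k)=w_{p,D}(k)$ by induction on $k$.

Conversely, let $w_X=w_{p,D}$. Then $X$ meets $p$ classes modulo $p$, and each class has a strictly increasing $p$-sequence. Every value of $u$ occurs $p$ times in their merge, so each class has the $p$-sequence $u$. Its least contact is $u(1)=d_1$. Thus (\ref{E:split}) holds with $w_{Y_i}=w_{p,D'}$. Repeating the argument gives the required branching at every height.
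\end{proof}

\section{Initial segments}

In this section we decide when $a_0,\dots,a_n$ are the first terms of a factorial sequence.

\begin{Lemma}\label{L:initial}
Positive integers $a_0,\dots,a_n$ begin a factorial sequence if and only if $(v_p(a_k))_{k\le n}$ is $p$-admissible for every $p$.
\end{Lemma}

\begin{proof}
Necessity follows from Lemma~\ref{L:adm}. For sufficiency, let $P$ be the set of primes dividing $n!\,a_0\cdots a_n$. For $p\in P$ choose $X_p\subset\bZ$ with $p$-sequence $(v_p(a_k))_{k\le n}$. Take $h$ larger than all the $v_p(a_n)$ and put
$$
S=\bZ\cap\bigcap_{p\in P}(X_p+p^h\bZ).
$$
By the Chinese remainder theorem, the closure of $S$ in $\bZ_p$ is $X_p+p^h\bZ_p$ for $p\in P$. A $p$-ordering of $X_p$ begins a $p$-ordering of this closure, since using a class modulo $p^h$ twice costs at least $h$. For $p\notin P$ the closure is $\bZ_p$ and $p>n$, so $v_p(k!_S)=0$ for $k\le n$.
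\end{proof}

\begin{Theorem}\label{T:NP}
It is NP-complete to decide whether positive integers $a_0,\dots,a_n$, written in binary, begin a factorial sequence.
\end{Theorem}

\begin{proof}
A certificate consists of the set $P$ and the sets $X_p$ from the last proof. The contacts of $X_p$ are at most $v_p(a_n)$, so its elements can be taken between $0$ and $pa_n$. Hence the problem is in NP.

We reduce from numerical matching with target sums \cite[problem SP17]{GJ}. The input consists of positive integers $x_i,y_i,z_i<L$, $1\le i\le m$, with $\sum x_i+\sum y_i=\sum z_i$. One asks whether the three lists can be reordered so that $x_i+y_i=z_i$ for all $i$. This problem is NP-complete even when $L$ is written in unary.

Choose a prime $p$ with $4m<p<8m$. Let $w(0),\dots,w(4m-1)$ be the nondecreasing list of $m$ zeros and of the numbers
$$
L+x_i,\qquad 5L+y_i,\qquad 6L+z_i\qquad(1\le i\le m).
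$$
The integers $a_k=k!\,p^{w(k)}$ can be computed in polynomial time. By Lemma~\ref{L:initial} they begin a factorial sequence if and only if $w$ is a $p$-sequence.

Suppose that $w=w_X$. Then $X$ meets $m$ classes modulo $p$. Consider a class with at least two elements, and let $h>L$ be the second term of its $p$-sequence. This is its least contact. By Property~\ref{P:basic}(i) and (iii), consecutive terms of its $p$-sequence differ by at least $h$. So the class contributes at most one term to each of the intervals $(L,2L)$, $(5L,6L)$ and $(6L,7L)$.

Each interval contains $m$ terms of $w$. After reordering, the $i$-th class therefore has the $p$-sequence
$$
(0,\ L+x_i,\ 5L+y_i,\ 6L+z_i).
$$
Its last gap is at least $L+x_i$, which means that $z_i\ge x_i+y_i$. Summing over $i$ shows that all these inequalities are equalities.

Conversely, let $x_i+y_i=z_i$ for all $i$. Put $h_i=L+x_i$ and $r_i=5L+y_i-2h_i>0$. The set
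$$
X_i=i+p^{h_i}\{0,\,1,\,p^{r_i},\,1+p^{r_i}\}
$$
has the $p$-sequence $(0,h_i,2h_i+r_i,3h_i+r_i)$, which is the sequence displayed above. Hence $X_1\cup\dots\cup X_m$ realizes $w$.
\end{proof}

\section{The local-global principle}

A sequence $(a_k)_{k\ge0}$ of positive integers is {\em locally realizable} if $(v_p(a_k))_{k\ge0}$ is $p$-admissible for every $p$. Every factorial sequence is locally realizable.

\begin{Theorem}\label{T:LG}
Let $(a_k)_{k\ge0}$ be a sequence of positive integers, and let $E$ be the set of primes $p$ such that $v_p(a_k)\ne1$ for all $k$. Assume that $\sum_{p\in E}1/p<\infty$. Then $(a_k)$ is a factorial sequence if and only if it is locally realizable. In that case it comes from $2^{\aleph_0}$ subsets of $\bZ$.
\end{Theorem}

\begin{proof}
Assume local realizability. For every $p$ fix an enumerated countable set $X_p\subset\bZ_p$ with $p$-sequence $(v_p(a_k))$. We construct $S=\{x_0<x_1<\cdots\}$ together with bijective isometries $\phi_p:S\to X_p$.

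Start with $x_0=0$. Suppose that we have $C=\{x_0,\dots,x_{n-1}\}$, a finite set of primes $P$, and isometries $\phi_p:C\to X_p$ for $p\in P$. Suppose also that, for $p\notin P$, the elements of $C$ are distinct modulo $p$ and $X_p$ meets at least $n$ classes modulo $p$.

Any prime can then be adjoined to $P$, by sending the elements of $C$ to distinct classes. Enlarge $P$ so that it contains the prime factors of $n!\,a_n$ and
\begin{equation}\label{E:tail}
\sum_{p\in E\setminus P}\frac np+\sum_{p\notin P}\frac n{p^2}<\frac12 .
\end{equation}
Now $X_p$ meets at least $n+1$ classes modulo $p$ for every $p\notin P$.

For $p\in P$ let $\xi_p$ be the first element of $X_p\setminus\phi_p(C)$. Choose $j$ maximizing $h=v_p(\xi_p-\phi_p(x_j))$. The class of $\phi_p(x_j)$ modulo $p^h$ contains a class modulo $p^{h+1}$ which misses $\phi_p(C)$. Since $\phi_p$ is an isometry, the class of $x_j$ modulo $p^h$ contains a class modulo $p^{h+1}$ which misses $C$. For any $x$ in that class, $\phi_p(x)=\xi_p$ extends the isometry. By the Chinese remainder theorem, this works for all $p\in P$ when $x=b+Wt$, $t\in\bN$, for some $b>x_{n-1}$ and some $W$ composed of primes of $P$.

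Call $t$ bad if some $b+Wt-x_j$ is divisible by a prime of $E\setminus P$, or by the square of a prime outside $P$. For $t\le T$ only primes $p=O(T)$ are involved. By (\ref{E:tail}) there are at most $T/2+O(T/\log T)$ bad values $t\le T$. Let $x_n=b+Wt$ with $t$ not bad.

Let $p\notin P$ divide some $x_n-x_j$. Then $j$ is unique, $v_p(x_n-x_j)=1$ and $p\notin E$. The $p$-sequence of $X_p$ takes the value $1$, so $X_p$ contains two elements with contact $1$. Send $x_j$ and $x_n$ to them, and send the remaining $n-1$ elements to distinct other classes. Adjoin all such primes to $P$. The inductive hypothesis now holds for $n+1$.

Every prime eventually lies in $P$, and the choice of $\xi_p$ makes $\phi_p$ surjective. Hence $k!_S=a_k$ for all $k$. Each step allows infinitely many choices of $x_n$, which gives the last assertion.
\end{proof}

\begin{Example}
{\rm Let $r\ge2$. The sequence $(k!)^r$ is locally realizable, because $rv_p(k!)=w_{p,D}(k)$ for $D=r\bN$. Suppose that it comes from $S\subset\bZ$. By Lemma~\ref{L:regular} all contacts of $S$, at all primes, are multiples of $r$. So every positive difference of $S$ is an $r$-th power. For fixed $a\ne a'$ in $S$, the numbers $|x-a|$ and $|x-a'|$ with $x\in S$ give infinitely many pairs of $r$-th powers at distance $|a-a'|$. This is impossible, so $(k!)^r$ is not a factorial sequence.}
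\end{Example}

\section{Sets with restricted differences}

In this section we describe the construction used in Sections~\ref{S:rigid} and~\ref{S:Borel}. The idea of admitting primes gradually, so that no unwanted small gaps appear, goes back to Tijdeman \cite{Ti}.

A {\em table} consists of a finite set of primes $P$ and of finite sets $E_p\subset\bN$, $p\in P$, each containing $0$. A nonzero integer $y$ is {\em allowed} if its prime factors lie in $P$ and $v_p(y)\in E_p$ for all $p\in P$. A table allows finitely many integers.

A {\em construction} starts from the empty table, enlarges it, and creates positive integers called {\em points}. A new point $x$ may be given an earlier point as its parent. We write $L(x)$ for the set of its ancestors. A {\em chain} is a set of points in which, of any two, one is an ancestor of the other. Stage $s=1,2,\dots$ consists of three steps.
\begin{itemize}
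\item[(a)] Adjoin finitely many primes to $P$, with $E_p=\{0\}$, so that $P$ contains all primes up to $s$.
\item[(b)] Treat the primes $p\in P$ one after another. Adjoin to $E_p$ finitely many exponents $e$ with $p^e>K+s$, where $K$ is the largest integer allowed just before $p$ is treated.
\item[(c)] Possibly create one point $x$. Adjoin to $P$ every prime $q\notin P$ which divides $x-x'$ for an earlier point $x'$. Put $E_q=\{0,1\}$ if $x'\in L(x)$, and $E_q=\{0\}$ otherwise.
\end{itemize}
The set $P$ always contains the prime factors of the differences of the existing points. In particular, in (c) the prime $q$ determines $x'$.

A {\em new pair} for a step of stage $s$ is a pair of integers $(y,y')$, with $0<|y-y'|\le s$, which are both allowed after the step but not both before it. Step (a) has no new pairs. Neither has step (b). Indeed, when $p$ is treated, $y$ and $y'$ cannot both use a new exponent, as $p^e>s$. So one of them has absolute value at most $K$, while the other has absolute value greater than $K+s$.

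\begin{Definition}
A construction is {\em rigid} if every step {\rm(c)} satisfies the following conditions, where $P$ is taken before the step.
\begin{itemize}
\item[(R1)] The point $x$ exceeds the sum of the earlier points. Different ordered triples $(x_1,x_2,x_3)$ of distinct points have different ratios $(x_1-x_2)/(x_1-x_3)$.
\item[(R2)] For $x'\in L(x)$, the number $x-x'$ has a prime factor outside $P$.
\item[(R3)] Every new pair is $(\lambda(x-x'),\lambda(x-x''))$ with $\lambda\in\bQ$ and $x',x''\in L(x)$.
\end{itemize}
\end{Definition}

\begin{Remark}\label{R:generic}
{\rm If (R1) held at the earlier stages, then it holds for all large $x$. Indeed, the ratio of a triple containing $x$ is a M\"obius function of $x$, and the preimages of $0,1,\infty$ determine the triple. So these functions are nonconstant and pairwise distinct.}
\end{Remark}

The next lemma will be used to verify (R3).

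\begin{Lemma}\label{L:poly}
Let $I,J$ be disjoint sets of points satisfying {\rm(R1)}, not both empty. Suppose that
$$
\lambda\prod_{x'\in I}(Z-x')-\lambda'\prod_{x'\in J}(Z-x')
$$
is a constant polynomial in $Z$, where $\lambda\lambda'\ne0$. Then $\#I=\#J=1$ and $\lambda=\lambda'$.
\end{Lemma}

\begin{proof}
The two terms have the same degree and the same leading coefficient. If that degree were at least two, then $I$ and $J$ would have the same sum, against (R1).
\end{proof}

\begin{Proposition}\label{P:affine}
Consider a rigid construction. Let $T\subset\bZ$ be an infinite set such that every nonzero difference of $T$ is allowed at some stage. Then $T=\lambda H+c$ for an infinite chain $H$ and some $\lambda,c\in\bQ$.
\end{Proposition}

\begin{proof}
Let $C\subset T$ be finite, with at least three elements and diameter $s_0$. Choose $b\in T\setminus C$ so that none of the numbers $b-a$, $a\in C$, is allowed at the end of stage $s_0$. Consider the step at which the last of them, say $b-a_0$, becomes allowed.

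For every $a\in C\setminus\{a_0\}$ the pair $(b-a_0,b-a)$ is new. Hence this step creates a point $x$, and (R3) gives
$$
b-a_0=\lambda_a(x-x'_a),\qquad b-a=\lambda_a(x-x_a),\qquad x'_a,x_a\in L(x).
$$
The number $\lambda_a=(a-a_0)/(x_a-x'_a)$ involves only primes of $P$. So $b-a_0$ and $x-x'_a$ have the same prime factors outside $P$. By (R2) there is such a factor, and it determines $x'_a$. Therefore $x'_a$ and $\lambda_a$ do not depend on $a$. It follows that $C$ is an affine image of a subset of the chain $L(x)$.

Fix three elements of $T$. By (R1) they are the affine image of at most one ordered triple of points. Thus the affine map is the same for all $C$ containing them, and the proposition follows.
\end{proof}

\section{Integers with a large prime factor}

For $0<\eta\le1/8$ let $A_\eta$ be the set of positive integers $n$ having a prime factor greater than $n^{1-\eta}$. Put $\alpha(\eta)=-\log(1-\eta)$. In this section we show that the translates of $A_\eta$ are pairwise independent in every residue class, and that they supply points satisfying (R3).

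Independence for consecutive integers is due to Ter\"av\"ainen \cite{Te}. For residue classes we use the following special case of a later result.

\begin{Theorem}[Tao and Ter\"av\"ainen {\cite[Theorem 3.1(i)]{TT}}]\label{T:TT}
For each large $X$ let $g$ be a multiplicative function with values in $\{0,1\}$, such that $g(p)=1$ for $p\le\sqrt X$. Assume that there are real numbers $\rho_N$ with
\begin{equation}\label{E:equi}
\sum_{\substack{N<n\le2N\\ n\equiv a\ (\mathrm{mod}\ q)}}g(n)=\rho_N\frac Nq+O\Bigl(\frac N{\log X}\Bigr)
\end{equation}
uniformly in $a$, $q$ and $X^{0.4}\le N\le X$. Fix integers $W\ge1$, $b$ and $h\ne h'$. Then, as $X\to\infty$,
$$
\sum_{\substack{N<n\le2N\\ n\equiv b\ (\mathrm{mod}\ W)}}\bigl(g(n+h)-\rho_N\bigr)g(n+h')=o(N)
$$
uniformly for $N\in[\sqrt X,X]$ outside a set of measure $o(\log X)$ with respect to $dN/N$.
\end{Theorem}

Fix a nonprincipal ultrafilter $\mathcal U$ on $\bN$. For a residue class $\Omega$ modulo $W$ and a set $B\subset\bZ$ put
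$$
\mu_\Omega(B)=\lim_{X\to\mathcal U}\ \frac W{\log X}\sum_{\substack{1\le n\le X\\ n\in B\cap\Omega}}\frac1n .
$$
This is a finitely additive probability measure. It is at most the upper density of $B\cap\Omega$ relative to $\Omega$.

\begin{Lemma}\label{L:mix}
Let $\mu_\Omega(B)\ge\delta>0$ and $\alpha=\alpha(\eta)$. Then
$$
\mu_\Omega\bigl(B\cap(A_\eta+h)\bigr)\ge\alpha\delta/2
$$
for all but at most $4/(\alpha\delta)$ integers $h$.
\end{Lemma}

\begin{proof}
Let $g$ be the indicator function of the integers with no prime factor greater than $X^{1-\eta}$. For large $X$, an integer $n\le2X$ has at most one such factor. Counting the multiples of each of these primes gives (\ref{E:equi}) for $q\le\log X$, with
$$
\rho_N=1-\sum_{X^{1-\eta}<p\le2N}\frac1p .
$$
For $q>\log X$ both sides of (\ref{E:equi}) are $O(N/\log X)$. So Theorem~\ref{T:TT} applies.

Fix a small $\varepsilon>0$ and let $X^{1-\varepsilon}\le N\le X$. By Mertens' theorem, $\rho_N=1-\alpha+O(\varepsilon)$, and $1-g$ differs from the indicator function of $A_\eta$ at $O(\varepsilon N)$ integers of $(N,2N]$. Average (\ref{E:equi}) and the conclusion of Theorem~\ref{T:TT} with respect to $dN/N$. Then cover $[X^\varepsilon,X]$ by finitely many consecutive ranges of this kind, and let $\varepsilon\to0$. We obtain
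$$
\mu_\Omega(A_\eta+h)=\alpha,\qquad
\mu_\Omega\bigl((A_\eta+h)\cap(A_\eta+h')\bigr)=\alpha^2\quad(h\ne h').
$$

Hence the functions $f_h=\mathbf 1_{A_\eta+h}-\alpha$ are orthogonal, and their squared norms are at most $\alpha$. Put $\beta=\mu_\Omega(B)$. If the asserted inequality fails for $h$, then $\langle\mathbf 1_B,f_h\rangle<-\alpha\beta/2$. If it fails for $r$ values of $h$, Bessel's inequality gives $r\alpha\beta^2/4\le\beta$. Thus $r\le4/(\alpha\delta)$.
\end{proof}

Note that the number of exceptions in Lemma~\ref{L:mix} does not depend on $\Omega$.

\medskip

Now consider a table during stage $s$. Every nonzero integer is uniquely a product $uA$, where $u$ is composed, up to sign, of primes of $P$, and $A>0$ is prime to them. Call a pair $(uA,u'A')$ {\em open} if $u$ and $u'$ are allowed, $AA'>1$ and $0<|uA-u'A'|\le s$. Put
$$
\Delta=\sum_{\text{open pairs}}(AA')^{-3/4}.
$$

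\begin{Lemma}\label{L:Delta}
Let $\varepsilon>0$. Suppose that step {\rm(a)} adjoins all missing primes up to $z$, and that step {\rm(b)} adjoins to $E_p$ only exponents $e\ge e_p$. If $z$ and the $e_p$ are large enough, each in terms of the preceding choices, then $\Delta<\varepsilon$ after step {\rm(b)}.
\end{Lemma}

\begin{proof}
Fix $u$, $u'$ and $d=uA-u'A'$. Then $A$ and $A'$ determine each other. Since $2(AA')^{-2/3}\le A^{-4/3}+A'^{-4/3}$, the pairs with these $u,u',d$ and with $AA'\ge Y$ contribute at most $\zeta(4/3)Y^{-1/12}$ to $\Delta$.

Step (a) does not change the allowed integers, and after it every open pair has $AA'>z$. So $\Delta=O(z^{-1/12})$ at that moment.

Next consider a pair which becomes open when $p$ is treated. One of its entries, say $uA$, has a new exponent $e$ at $p$. The other has not, so $|u'|\le K$ and $A'\ge(p^e-s)/K$. For each $e$, the number of possible triples $(u,u',d)$ is bounded in terms of $s$ and the previous table. Hence $\Delta$ increases by $O\bigl(\sum_{e\ge e_p}p^{-e/12}\bigr)$, which tends to zero as $e_p\to\infty$.
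\end{proof}

\begin{Lemma}\label{L:choice}
Consider stage $s$ just before step {\rm(c)}, and suppose that the earlier points satisfy {\rm(R1)} and that $P$ contains all primes up to $s^4$. Let $L$ be the intended set of ancestors. Let $\eta(x')\in(0,1/8]$, $x'\in L$, have sum at most $1/4$, and put
$$
B=\bigcap_{x'\in L}(A_{\eta(x')}+x').
$$
Let $\Omega$ be a residue class whose modulus $W$ is composed of primes of $P$. Then the set of $x\in B\cap\Omega$ which violate one of {\rm(R1)--(R3)} has $\mu_\Omega$-measure at most $2\Delta$.
\end{Lemma}

\begin{proof}
For $x\in B$ with $x\le X$ write $x-x'=c_{x'}q_{x'}$, where $q_{x'}$ is prime and $c_{x'}\le X^{\eta(x')}$. Apart from finitely many $x$, we have $q_{x'}\notin P$, and (R1) and (R2) hold.

A new pair is an open pair $(uA,u'A')$ such that $n=AA'$ is squarefree and divides $G(x)=\prod_{x'\in L}(x-x')$. Here we use that $A$ and $A'$ are coprime, since a common prime factor would be at most $s$.

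Suppose first that no $q_{x'}$ divides $n$. Then $n\le X^{1/4}$. Let $\omega(n)$ be the number of its prime factors. They all exceed $s^4$, so $s^{\omega(n)}\le n^{1/4}$. As $\#L\le s$, for large $X$ the number of positive $x\le X$ in $\Omega$ with $n\mid G(x)$ is at most
$$
s^{\omega(n)}\Bigl(\frac X{Wn}+1\Bigr)\le\frac{2X}{W}\,n^{-3/4}.
$$
Summing over the open pairs, this case occurs for at most $2\Delta X/W$ values of $x$.

Otherwise $A=t\prod_{I}q_{x'}$ and $A'=t'\prod_{J}q_{x'}$, where $t,t'\le X^{1/4}$ and $I,J\subset L$ are disjoint and not both empty. Then $x$ is a root of a polynomial
$$
ut\prod_{x'\in I}\frac{Z-x'}{c_{x'}}-u't'\prod_{x'\in J}\frac{Z-x'}{c_{x'}}-d,\qquad 0<|d|\le s .
$$
There are at most $X^{1/4}$ choices for the family $(c_{x'})$, and so $O(X^{3/4})$ such polynomials. The nonzero ones have $O(X^{3/4})$ roots in total. If the polynomial is zero, then Lemma~\ref{L:poly} shows that the pair has the form required in (R3).
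\end{proof}

\section{A set determined by its factorials}\label{S:rigid}

\begin{Theorem}\label{T:rigid}
There is an infinite set $S\subset\bZ$ with the following property. If $T\subset\bZ$ is infinite and $k!_T=k!_S$ for all $k$, then $T=S+c$ or $T=-S+c$ for some $c\in\bZ$.
\end{Theorem}

\begin{proof}
Put $\delta_0=1$ and, for $t\ge1$,
$$
\eta_t=2^{-t-2},\qquad \delta_t=\frac{\alpha(\eta_t)\delta_{t-1}}2,\qquad
M_t=\Bigl\lfloor\frac4{\alpha(\eta_t)\delta_{t-1}}\Bigr\rfloor+1 .
$$
We make a construction which creates one point at each stage. Points without a parent are regarded as children of a formal root, of level $0$. A vertex of level $t-1$ will have at most $M_t$ children, and we call it {\em full} when it has that many. For a point $x$ of level $t$ put $\eta(x)=\eta_t$ and
$$
B_x=\bigcap_{x'\in L(x)\cup\{x\}}(A_{\eta(x')}+x').
$$
To the root we attach the set $\bZ$.

\medskip

{\em The table at stage $s$.} In step (a) adjoin all primes up to a number $z>\max(s^4,4s/\delta_s)$. In step (b), for each $p\in P$, choose a large $e_p\ge1$ and then a {\em height} $h=h_{p,s}$ such that
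\begin{equation}\label{E:height}
h>e_p\,p^{e_p}\qquad\text{and}\qquad h>h_{p,s-1}^2\,p^{h_{p,s-1}+1}.
\end{equation}
The second condition is omitted when $p$ is treated for the first time. Adjoin to $E_p$ all exponents from $e_p$ to $hp^{h+1}$. By Lemma~\ref{L:Delta} we may arrange that $\Delta<\delta_s/4$.

When $p$ is treated for the first time, choose also an integer $c_p$ which is congruent modulo $p$ to none of the $s-1$ existing points. This is possible because $p>s-1$. Put
$$
\Omega=\{\,x\in\bZ:\ x\equiv c_p+p^{h_{p,s}}\ (\mathrm{mod}\ p^{h_{p,s}+1})\ \text{ for all }p\in P\,\}.
$$

{\em The point at stage $s$.} Call a vertex $\nu$ of level $t$ {\em good} if $\mu_\Omega(B_\nu)\ge\delta_t$. The root is good. By Lemma~\ref{L:mix}, every good full vertex has a good child. The tree built so far is finite, so it has a good vertex $\nu$ which is not full. Its level is less than $s$, whence $\mu_\Omega(B_\nu)\ge\delta_s$.

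We look for a new child $x\in B_\nu\cap\Omega$ of $\nu$. By Lemma~\ref{L:choice}, conditions (R1)--(R3) exclude a set of measure at most $\delta_s/2$. We also exclude those $x$ for which some $x-x'$, $x'\in L(x)$, is divisible by the square of a prime outside $P$. They have measure at most $s\sum_{q>z}q^{-2}<\delta_s/4$. So a suitable $x$ exists.

The resulting construction is rigid. Its tree of points is infinite, and each vertex has finitely many children. By K\"onig's lemma there is an infinite branch starting at the root. Let $S$ be the set of points of this branch.

\medskip

{\em The contacts of $S$.} Fix a prime $p$. Call a point {\em early} if it was created before $c_p$ was chosen, and {\em late} otherwise. The contact between two late points is one of the heights $h_{p,s}$. The contact between an early and a late point is $0$. The early points are distinct modulo $p$, except for one pair when $p$ entered $P$ at a step (c). If this pair lies in $S$, then its contact is $1$ and $1\in E_p$.

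\medskip

{\em The differences of $T$ are allowed.} Let $T$ have the same factorials as $S$, and let $w$ be their common $p$-sequence. Let $e>0$ be a contact of $T$, and put $N=N_T(e)\le p^e$. Since $N<N_T(e+1)$, Lemma~\ref{L:count} gives
$$
e\le w(N)\le Ne .
$$
Let $h$ be the largest contact among the first $N+1$ elements of a $p$-ordering of $S$. These elements are distinct modulo $p^{h+1}$, so
$$
N<p^{h+1}\qquad\text{and}\qquad h\le w(N)\le Nh .
$$
In particular $h>0$. If $h=1$, then only one pair of these elements has a nonzero contact. Hence $w(N)\le1$ and $e=1\in E_p$. Otherwise $h=h_{p,s}$ for some $s$. The inequalities above give $e\le hp^{h+1}$ and $h\le ep^e$. By (\ref{E:height}) we have $e>e_p$, so $e$ was adjoined to $E_p$ at stage $s$.

Thus every nonzero difference of $T$ is eventually allowed. By Proposition~\ref{P:affine}, $T=\lambda H+c$ for an infinite chain $H$.

\medskip

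{\em The chain $H$ equals $S$.} Take $p=2$, and write $h_s=h_{2,s}$ and $\ell=v_2(\lambda)$. Then $w_S(k)=w_H(k)+\ell k$. The point $x_s$ created at stage $s$ satisfies $v_2(x_s-c_2)=h_s$. So for every infinite set $Y$ of points,
$$
N_Y(h_s+1)=N_Y(h_{s+1})=1+\#\bigl(Y\cap\{x_1,\dots,x_s\}\bigr).
$$
Suppose that these numbers differ for $Y=H$ and $Y=S$, and let $N$ be the smaller one. Lemma~\ref{L:count}, applied to both sets, gives
$$
h_{s+1}\le N(h_s+|\ell|)\le2^{h_s+1}(h_s+|\ell|).
$$
This contradicts (\ref{E:height}) when $s$ is large.

Hence, for all large $s$, the sets $H$ and $S$ contain the same number of the points $x_1,\dots,x_s$. In particular they share points of arbitrarily high level. Since $H$ is a chain, each of its points is an ancestor of a point of $S$. So $H\subset S$, and the equality of the counts gives $H=S$. Finally $1!_T=|\lambda|\cdot1!_S$ gives $\lambda=\pm1$, and then $c\in\bZ$.
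\end{proof}

\section{The set of all factorial sequences}\label{S:Borel}

Let $\mathcal F\subset\bN^{\bN}$ be the set of factorial sequences. The locally realizable sequences form a closed set, which by Lemma~\ref{L:initial} is the closure of $\mathcal F$. In this section we determine the complexity of $\mathcal F$ itself, under the following hypothesis.

\medskip

\noindent{\bf Dickson's conjecture} \cite{D}. {\em Let $f_1,\dots,f_r\in\bZ[t]$ have degree one and positive leading coefficients. If no prime divides all values of $f_1\cdots f_r$, then $f_1(t),\dots,f_r(t)$ are all prime for infinitely many $t\in\bN$.}

\begin{Theorem}
Assume Dickson's conjecture. Then $\mathcal F$ is a complete analytic set. In particular it is not Borel.
\end{Theorem}

\begin{proof}
The number $k!_S$ is the eventual value of $k!_{S\cap[-n,n]}$ as $n\to\infty$. So $S\mapsto(k!_S)$ is a Borel map, and $\mathcal F$ is analytic.

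Consider the nonempty trees $\mathcal T$ of finite sequences of natural numbers. Those with an infinite branch form a complete analytic set \cite[27.1]{K}. It suffices to reduce this set continuously to $\mathcal F$. Enumerate all finite sequences as $\sigma_1,\sigma_2,\dots$, each after its initial segments.

Given $\mathcal T$, we make a construction. In step (a) of stage $s$ adjoin the primes up to $s$. In step (b) adjoin one exponent to each $E_p$. In step (c) create a point $x$ exactly when $\sigma_s\in\mathcal T$. Its set of ancestors $L$ consists of the points created for the proper initial segments of $\sigma_s$. The first point is $1$.

To choose a later point, consider for each $p\in P$ the least $d\in E_p$ such that the tree model of $L$ has a vertex of height $d$ with fewer than $p$ successors. The exponent just adjoined has this property, so $d$ exists. Require $x$ to lie in one of the missing successors. By induction, all contacts of $L\cup\{x\}$ at $p$ then lie in $E_p$.

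These requirements hold on a class $x=b+Wt$, where $W=\prod_{p\in P}p^{1+\max E_p}$. On this class the part $m_{x'}$ of $x-x'$ composed of primes of $P$ is constant, for each $x'\in L$. The polynomials
$$
f_{x'}(t)=(b+Wt-x')/m_{x'}
$$
take no value divisible by a prime of $P$. A prime outside $P$ exceeds $\#L$, and each $f_{x'}$ has one root modulo it. By Dickson's conjecture, there are arbitrarily large $t$ for which all the numbers $q_{x'}=f_{x'}(t)$ are prime.

For large $t$ of this kind, (R1) and (R2) hold. A new pair has the form $(u\prod_Iq_{x'},\,u'\prod_Jq_{x'})$, where $u,u'$ were allowed before and $I,J\subset L$ are disjoint and not both empty. So $x$ is a root of one of the finitely many polynomials
$$
u\prod_{x'\in I}\frac{Z-x'}{m_{x'}}-u'\prod_{x'\in J}\frac{Z-x'}{m_{x'}}-j,\qquad0<|j|\le s .
$$
For large $x$ this polynomial must be zero, and Lemma~\ref{L:poly} gives (R3). Thus the construction can be made rigid.

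Let $D_p$ be the union of the sets $E_p$ over all stages, and put
$$
a_k=\prod_{p\le k}p^{\,w_{p,D_p}(k)} .
$$
Make every choice above by a fixed rule, such as taking the least possibility. Then stage $s$ depends only on $\mathcal T\cap\{\sigma_1,\dots,\sigma_s\}$. The elements of each $D_p$ appear in increasing order, and $a_k$ depends on finitely many of them. So $\mathcal T\mapsto(a_k)$ is continuous.

Suppose that $(a_k)$ comes from $T\subset\bZ$. By Lemma~\ref{L:regular} the contacts of $T$ at $p$ lie in $D_p$. Proposition~\ref{P:affine} then gives an infinite chain, and so an infinite branch of $\mathcal T$.

Conversely, let $S$ be the set of points on an infinite branch. Its contacts at $p$ lie in $D_p$. Fix $d\in D_p$. Whenever a point of $S$ is placed using a height at most $d$, it enters a new class modulo $p^{d+1}$. This happens only finitely many times. Afterwards, by the minimality of the chosen height, every vertex of height $d$ has $p$ successors. Thus $S$ is $D_p$-regular for every $p$, and Lemma~\ref{L:regular} gives $k!_S=a_k$.
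\end{proof}

\end{document}
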